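# Moduli spaces of high dimensional manifolds with no stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable homology of moduli spaces of manifolds of dimension $2n\ge 6$ is known for every fundamental group, but a stable range is known only under hypotheses on that group. We show that in general there is no stable range. For one virtually free fundamental group we construct closed manifolds of arbitrarily large stable genus with no summand $S^n\times S^n$. For $2n\geq 8$ we construct a moduli space of highly connected null-bordisms whose rational homology fails to stabilise in every degree; for $2n=6$ it fails in degrees $0$ and $1$. The source of these examples is an integral quadratic form which is stably hyperbolic, but positive definite in a representation into a Cuntz algebra.

## 1. Introduction and statement of results

Let $W$ be a compact smooth manifold of dimension $2n\ge 6$. The cohomology of $B\mathrm{Diff}_\partial(W)$ is the ring of characteristic classes of smooth bundles with fibre $W$ and trivialised boundary. Two theorems of Galatius and Randal-Williams give access to it. Write $W_g=\#^g(S^n\times S^n)$. The first theorem ([GRW14], [GRW17]) identifies the homology of $B\mathrm{Diff}_\partial(W\#W_g)$ in the limit $g\to\infty$, and places no condition on $\pi_1(W)$. The second ([GRW18]) says that this limit is attained in a range of degrees, and assumes $W$ simply connected. Friedrich [Fr] weakened this assumption to finiteness of the unitary stable rank of $\mathbb Z[\pi_1W]$.

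One might hope that every finitely presented group admits some stable range, perhaps a poor one. We show that this is false. The simplest form of our result is a failure of cancellation.

**Theorem 1.1.** *Let $2n\ge6$. There are a closed stably parallelisable $2n$-manifold $M$ with virtually free fundamental group, integers $r,s\geq 1$, and closed manifolds $M_1,M_2,\dots$ such that*
$$M_k\#W_s\cong M\#W_{kr+s}\qquad\text{for all }k,$$
*but no $M_k$ is homotopy equivalent to a manifold of the form $M'\#(S^n\times S^n)$.*

Thus $M_k$ and $M\#W_{kr}$ are stably diffeomorphic and have the same Euler characteristic. The second has $kr$ summands $S^n\times S^n$, and the first has none.

### 1.1. Definitions and recollections

The *genus* $g(W)$ is the largest $g$ such that $W\cong W'\#W_g$ for some $W'$. The *stable genus* is $\bar g(W)=\sup_j\,(g(W\#W_j)-j)$. The theorems of [GRW18] and [Fr] say that, under their hypotheses,
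$$H_i(B\mathrm{Diff}_\partial(W))\longrightarrow H_i(B\mathrm{Diff}_\partial(W\#W_1))$$
is an isomorphism once $\bar g(W)$ exceeds a linear function of $i$.

Let $V$ be a compact $2n$-manifold with connected boundary $P$, such that $(V,P)$ is $(n-1)$-connected. Following [GRW14], consider the moduli space
$$\mathcal N(P)=\coprod_W B\mathrm{Diff}_\partial(W).$$
Here $W$ runs over the null-bordisms of $P$ with $(W,P)$ $(n-1)$-connected, one in each diffeomorphism class relative to $P$. Gluing on the cobordism
$$H=([0,1]\times P)\#(S^n\times S^n)$$
defines the *stabilisation map* from $\mathcal N(P)$ to itself.

Let $\mathcal N_g\subset\mathcal N(P)$ consist of those $W$ for which $W\#W_j\cong V\#W_{g+j}$ relative to $P$, for some $j$. Stabilisation maps $\mathcal N_g$ to $\mathcal N_{g+1}$. By [GRW14, GRW17], the space $\operatorname{hocolim}_g\mathcal N_g$ has the homology of a path component of the infinite loop space of a Thom spectrum. Under the hypotheses of [GRW18] or [Fr], the space $\mathcal N_g$ is path connected for large $g$, and each of its homology groups is eventually constant.

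### 1.2. Instability of moduli spaces of null-bordisms

Put $\ell=1$ if $n=3$, and $\ell=2$ if $n\ge4$.

**Theorem 1.2.** *Let $2n\ge6$. There are a virtually free group $\Gamma$, a parallelisable manifold $V$ as above with $\pi_1V=\Gamma\times\mathbb Z^\ell$, and integers $r,t\ge1$, such that the following hold for every $k\ge3$.*

*(i) At least $k+1$ path components of $\mathcal N_{kr}$ are not in the image of $\mathcal N_{kr-1}$. After $t$ stabilisations they all map to the component of $V\#W_{kr+t}$.*

*One of these components corresponds to a manifold $X_k$ with the following further properties.*

*(ii) The map*
$$H_i(B\mathrm{Diff}_\partial(X_k);\mathbb Q)\longrightarrow H_i(B\mathrm{Diff}_\partial(X_k\#W_t);\mathbb Q)$$
*is not injective for $i=1$. If $n\ge4$, it is not injective for any $1\le i\le 2k-4$.*

*(iii) The map*
$$H_1(B\mathrm{Diff}_\partial(X_k);\mathbb Z)\longrightarrow \operatorname*{colim}_j H_1(B\mathrm{Diff}_\partial(X_k\#W_j);\mathbb Z)$$
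*is not surjective.*

The manifold $X_k$ has stable genus at least $kr$. So no lower bound on the stable genus makes the map to the stable homology either injective or surjective in degree one.

**Corollary 1.3.** *Let $i\geq 0$ be arbitrary if $n\ge4$, and let $i\in\{0,1\}$ if $n=3$. For the manifold $V$ of Theorem 1.2, the map*
$$H_i(\mathcal N_g;\mathbb Q)\longrightarrow H_i(\mathcal N_{g+1};\mathbb Q)$$
*fails to be injective for infinitely many $g$, and fails to be surjective for infinitely many $g$.*

### 1.3. Earlier work and scope

Cancellation of $S^n\times S^n$ above a fixed genus was proved by Kreck [Kr] for simply connected manifolds, and by Crowley and Sixt [CS] for polycyclic-by-finite fundamental groups. Examples of non-cancellation were given by Conway, Crowley, Powell and Sixt [CCPS]. For modules and $2$-complexes, Nicholson [Ni] found non-cancellation at any prescribed rank, with a finitely presented group that depends on the rank. The point of Theorem 1.1 is that one group serves for every genus. In dimension four, Konno and Lin [KL] disproved homological stability by gauge theory; see also [Ko]. That mechanism is unrelated to ours.

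Our results locate a limit of the theory of [GRW14], and are narrower than that theory. They also leave one form of the stability question open. We do not decide whether, for each *fixed* $W$, the homology of the single sequence $B\mathrm{Diff}_\partial(W\#W_g)$ stabilises. Our manifolds have large stable genus but genus zero, and the classes in Theorem 1.2(ii) die after a bounded number of stabilisations. We also do not treat torsion-free groups or dimension four.

### 1.4. Outline of proof

A stably hyperbolic form over $\mathbb Z[\pi]$ has signature zero in every finite-dimensional unitary representation. In infinite dimensions this is no constraint, since $\infty+\infty=\infty$. In Section 2 we construct a non-zero stably hyperbolic form which is positive definite in a suitable representation. No multiple of this form contains a hyperbolic plane.

The phenomenon used here goes back to Leavitt [Le] and Cuntz [Cu77]. Bergman [Be] showed that amalgams of semisimple rings can have very general failures of cancellation for projective modules. Such modules are built from idempotents, which integral group rings lack. We obtain analogous modules instead as the negative parts of integral quadratic forms.

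In Section 3 we realise these forms by cobordisms, and in Section 4 we find a relation between twists along them. Section 5 uses a second representation, in which the negative part of the form is finite-dimensional. As in the work of Atiyah [At] and Lusztig [Lu], this negative part defines a vector bundle. Its Chern classes are characteristic classes which do not survive stabilisation. Section 6 assembles the proofs.

## 2. Definite forms which are stably hyperbolic

### 2.1. Forms and representations

Give $\Lambda=\mathbb Z[\pi]$ the involution $g\mapsto g^{-1}$, and let $\varepsilon=\pm1$. A *form* is a nonsingular $\varepsilon$-quadratic form on a finitely generated free right $\Lambda$-module, as in [Wa99, Chapter 5]. It is given by a square matrix $\psi$, taken modulo matrices $\eta-\varepsilon\eta^*$, such that $\lambda=\psi+\varepsilon\psi^*$ is invertible. We write $\mathbb H$ for the hyperbolic plane. A form $Q$ is zero in the Witt group of such forms exactly when $Q\oplus\mathbb H^s\cong\mathbb H^{s+r}$ for some $r$ and $s$.

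Let $\rho$ be a homomorphism from $\pi$ to the unitary group of a unital $C^*$-algebra $\mathcal B$. Put $\omega=1$ if $\varepsilon=1$, and $\omega=-\sqrt{-1}$ if $\varepsilon=-1$. Then
$$S_\rho(Q)=\omega\,\rho(\lambda)$$
is an invertible self-adjoint matrix over $\mathcal B$.

If $\mathcal B$ is the algebra of bounded operators on a Hilbert space, let $\operatorname{ind}_\rho(Q)\in\mathbb N\cup\{\infty\}$ be the rank of the negative spectral projection of $S_\rho(Q)$. This is the maximal dimension of a subspace on which $S_\rho(Q)$ is negative definite. It is therefore additive and invariant under isometries.

**Lemma 2.1.** *If $S_\rho(Q)$ is positive and $\mathcal B\neq0$, there are no vectors $x,y$ with $\lambda(x,x)=0$ and $\lambda(x,y)=1$. In particular $Q$ contains no hyperbolic plane.*

*Proof.* The first equation gives $\rho(x)^*S_\rho(Q)\rho(x)=0$, so $\rho(x)=0$. This contradicts the second equation. ∎

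The Cuntz algebra $\mathcal O_3$ is generated by three isometries whose range projections are orthogonal and sum to $1$. We use the following fact from [Cu81]: $K_0(\mathcal O_3)\cong\mathbb Z/2$, generated by $[1]$. Fix a unital representation of $\mathcal O_3$ on a separable Hilbert space $\mathcal H$, which is necessarily infinite-dimensional.

The goal of this section is the following.

**Theorem 2.2.** *There are a finitely presented virtually free group $\Gamma$ and homomorphisms $\rho_0:\Gamma\to U(\mathcal O_3)$ and $\rho_1:\Gamma\to U(\mathcal H)$ with the following property. For each sign $\varepsilon$ there are integers $r,s\ge1$ and forms $Q_0,Q_1$ over $\mathbb Z[\Gamma]$ such that*

*(i) $Q_a\oplus\mathbb H^s\cong\mathbb H^{s+r}$ for $a=0,1$;*

*(ii) $S_{\rho_0}(Q_a)$ is positive for $a=0,1$;*

*(iii) $\operatorname{ind}_{\rho_1}(Q_0)=0$ and $\operatorname{ind}_{\rho_1}(Q_1)=r$.*

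### 2.2. The group

Let $A\cong(\mathbb Z/2)^3$ have basis $a_1,a_2,a_3$, and put $a_4=a_1a_2a_3$. Define
$$u=\tfrac12(a_1+a_2+a_3-a_4)\in\mathbb Q[A].$$
For a character $\chi$ of $A$, the value $\chi(u)$ is the majority sign among $\chi(a_1),\chi(a_2),\chi(a_3)$. In particular $u^2=1$. Let $B$ be a second copy of $A$, with corresponding elements $b_1,\dots,b_4$ and $v$. Put
$$G=\langle A*B,\ t_1,\dots,t_4\mid t_ja_jt_j^{-1}=b_j,\ \ j=1,\dots,4\rangle .$$
This is the fundamental group of a finite graph of finite groups, so it is virtually free.

**Lemma 2.3.** *There is a homomorphism $\sigma:G\to U(\mathcal O_3)$ with $\sigma(u)=1$ and $\sigma(v)=-1$.*

*Proof.* Say that a projection in $\mathcal O_3$ has *length* $j\ge1$ if it is an orthogonal sum of $j$ projections, each Murray–von Neumann equivalent to $1$. Projections of the same length are equivalent. Since $1$ has length $3$, a projection of length $j$ also has length $j+2$. Hence projections whose lengths have the same parity are equivalent.

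As $1$ has lengths $7$ and $5$, we may choose orthogonal decompositions
$$1=y_0+y_1+y_2+y_3=y_0'+y_1'+y_2'+y_3',$$
where the $y_j$ have lengths $1,2,2,2$ and the $y'_j$ have lengths $2,1,1,1$. For $j=1,2,3$ set
$$\sigma(a_j)=1-2y_j,\qquad \sigma(b_j)=2y_j'-1 .$$
Then $\sigma(a_4)=2y_0-1$ and $\sigma(b_4)=1-2y_0'$. Substituting gives $\sigma(u)=1$ and $\sigma(v)=-1$.

The $(+1)$- and $(-1)$-eigenprojections have the following lengths:

| element | $a_1,a_2,a_3$ | $a_4$ | $b_1,b_2,b_3$ | $b_4$ |
|---|---|---|---|---|
| lengths | $(5,2)$ | $(1,6)$ | $(1,4)$ | $(3,2)$ |

In each case the first length is odd and the second is even. So there is a unitary $\sigma(t_j)$ conjugating $\sigma(a_j)$ to $\sigma(b_j)$, for each $j=1,\dots,4$. ∎

### 2.3. The form

We first take $\varepsilon=1$. Let $E$ be a Gram matrix of the positive definite lattice $E_8$.

**Lemma 2.4.** *There is an even negative definite integer matrix $E'$ of determinant $1$ with $E'\equiv E \pmod 8$.*

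*Proof.* An even unimodular lattice over the $2$-adic integers is determined by its rank and its determinant modulo squares [CoS, Chapter 15]. So $E=-g^TEg$ for some invertible $2$-adic matrix $g$, and $\det g=\pm1$. As $SL_8(\mathbb Z)\to SL_8(\mathbb Z/8)$ is onto, there is $g_0\in GL_8(\mathbb Z)$ congruent to $g$ modulo $8$. Take $E'=-g_0^TEg_0$. ∎

Consider the matrix
$$\lambda_A=E+(E'-E)\,\frac{1-u}{2}.$$
Since $(1-u)/2\in\frac14\mathbb Z[A]$, we have $\lambda_A-E\in 2M_8(\mathbb Z[A])$. Thus $\lambda_A$ is symmetric with diagonal entries in $2\mathbb Z[A]$. The involution on $\mathbb Z[A]$ is trivial, so $\lambda_A=\psi+\psi^*$ for an upper triangular matrix $\psi$.

A character $\chi$ sends $\lambda_A$ to $E$ if $\chi(u)=1$, and to $E'$ if $\chi(u)=-1$. Hence $\det\lambda_A=1$, and $\psi$ defines a form $E_A$ over $\mathbb Z[A]$. Its signature at $\chi$ is $8\chi(u)$.

Let $E_B$ be the corresponding form over $\mathbb Z[B]$. Over $\mathbb Z[G]$, define
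$$D=E_A\oplus(-E_B).$$
By Lemma 2.3, $S_\sigma(D)=E\oplus(-E')$, which is positive. In the trivial representation, $D$ becomes $E\oplus(-E)$.

**Lemma 2.5.** *The class of $D$ in the Witt group $L^h_0(\mathbb Z[G])$ has finite order.*

*Proof.* For a group element $a$ of order two, let $Ea$ be the form obtained by multiplying the quadratic form $E_8$ by $a$. The element
$$2[E_A]-[Ea_1]-[Ea_2]-[Ea_3]+[Ea_4]\in L_0^h(\mathbb Z[A])$$
has signature zero at every character of $A$, by the definition of $u$. For a finite group the multisignature has finite kernel ([Wa76]; see also [HT]). So this element has finite order, and the same holds with $B$ in place of $A$.

Over $\mathbb Z[G]$, the scalar matrix $t_j$ gives an isometry between $Ea_j$ and $Eb_j$. Subtracting the two relations shows that $2[E_A]-2[E_B]$ has finite order. ∎

*Proof of Theorem 2.2.* Let $c$ generate $\mathbb Z/5$. For $\varepsilon=1$ put $J=(1)$. For $\varepsilon=-1$ put
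$$J=\begin{pmatrix}c-c^{-1}&1\\-1&c-c^{-1}\end{pmatrix}.$$
Then $J^*=\varepsilon J$. In the second case $\det J=c^2+c^{-2}-1$, which is a unit with inverse $c+c^{-1}-1$.

Let $\zeta$ be the character sending $c$ to $e^{2\pi \sqrt{-1}/5}$. The matrix $\omega\,\zeta(J)$ is positive: in the second case its eigenvalues are $2\sin(2\pi/5)\pm1$.

Choose $N\ge1$ with $N[D]=0$. Let
$$Q=D^{\oplus N}\otimes J,$$
an $\varepsilon$-quadratic form over $\mathbb Z[G\times\mathbb Z/5]$. Tensoring with $J$ preserves hyperbolic forms, so $Q\oplus\mathbb H^s\cong\mathbb H^{s+r}$ for some $s\geq 1$, where $2r$ is the rank of $Q$. The form $Q$ is positive in $\sigma\otimes\zeta$. In the one-dimensional representation $1\otimes\zeta$ it has index $r$.

Now let
$$\Gamma=(G*G)\times\mathbb Z/5,$$
and let $Q_0,Q_1$ be induced from $Q$ along the two free factors. Both representations $\rho_0$ and $\rho_1$ are given by $\zeta$ on $\mathbb Z/5$. Let $\rho_0$ be $\sigma$ on both free factors. Let $\rho_1$ be $\sigma$ on the first factor. On the second factor let it be $\sigma\oplus1$, transported along a unitary isomorphism $\mathcal H\oplus\mathbb C\cong\mathcal H$. Properties (i)–(iii) follow. ∎

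## 3. Realising forms by cobordisms

From now on $n\ge3$ and $\varepsilon=(-1)^n$. We keep the notation of Theorem 2.2. The group $H_n(-;\Lambda)$ always carries its equivariant intersection form. The following lemma is a standard step in stable classification; compare [Kr].

**Lemma 3.1.** *Let $M$ be a compact connected oriented $2n$-manifold with fundamental group $\pi$. Let $Q$ be a form over $\Lambda=\mathbb Z[\pi]$ with $Q\oplus\mathbb H^s\cong\mathbb H^{s+m}$. Then there is a manifold $M_Q$ with*
$$M_Q\#W_s\cong M\#W_{s+m}$$
*relative to the boundary. It has an orthogonal decomposition $H_n(M_Q;\Lambda)\cong H_n(M;\Lambda)\oplus Q$, and $H_j(M_Q;\Lambda)\cong H_j(M;\Lambda)$ for $j\ne n$. These isomorphisms are compatible with the inclusion of the boundary.*

*Proof.* The surgery kernel of the degree one normal map $M\#W_{s+m}\to M$ is $\mathbb H^{s+m}$. Identify it with $Q\oplus\mathbb H^s$, and let $e_1,f_1,\dots,e_s,f_s$ be the standard basis of the second summand.

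These classes are represented by framed immersed $n$-spheres with vanishing self-intersections. Their only non-zero algebraic intersections are $\lambda(e_j,f_j)=1$. By the Whitney trick [Wa99, Theorem 5.2], they can be represented by embedded spheres with trivial normal bundles, disjoint except for one transverse intersection of $e_j$ with $f_j$ for each $j$.

A neighbourhood of each pair is a copy of $S^n\times S^n$ minus a disc. Replacing these neighbourhoods by discs gives $M_Q$. Connected sum with $W_s$ changes homology only by adding an orthogonal summand $\mathbb H^s$ in degree $n$. So $H_n(M_Q;\Lambda)$ is the orthogonal complement of $\mathbb H^s$ in $H_n(M;\Lambda)\oplus Q\oplus\mathbb H^s$, and the remaining claims follow. ∎

Let $K$ be a finite simplicial $2$-complex with $\pi_1K=\Gamma$. Embed it in $\mathbb R^{2n-\ell}$, which is possible since $2n-\ell\ge5$. Let $V_0$ be a smooth regular neighbourhood and $P_0=\partial V_0$. Let $T=\mathbb R^\ell/\mathbb Z^\ell$, and put
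$$V=V_0\times T,\qquad P=P_0\times T,\qquad \pi=\Gamma\times\mathbb Z^\ell,\qquad\Lambda=\mathbb Z[\pi].$$

The manifold $V$ is parallelisable and has handles of index at most $2+\ell$. It is therefore built from $P$ using handles of index at least $2n-2-\ell\ge n$. So $(V,P)$ is $(n-1)$-connected and $\pi_1P=\pi_1V=\pi$. The universal cover of $V$ is homotopy equivalent to a $2$-complex, so $H_n(V;\Lambda)=0$.

Regard $Q_0,Q_1$ as forms over $\Lambda$, and define cobordisms from $P$ to itself by
$$C_a=([0,1]\times P)_{Q_a},\qquad a=0,1.$$
We write $Y\cup Y'$ for the result of gluing $Y'$ to the outgoing boundary of $Y$, and $H^j$ for the $j$-fold composite of $H$. By construction,
$$C_a\cup H^s\cong H^{s+r}\quad\text{relative to both ends.}\tag{3.1}$$

Each end of $C_a$ induces an isomorphism on $\pi_1$. It induces a split injection on $\Lambda$-homology, with cokernel $Q_a$ in degree $n$. Hence $C_a$ is $(n-1)$-connected relative to each end.

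Let $X=V\cup Y_1\cup\dots\cup Y_m$, where each $Y_j$ is $C_0$, $C_1$ or $H$. Then $X$ defines a point of $\mathcal N(P)$. The Mayer–Vietoris sequence gives an orthogonal decomposition
$$H_n(X;\Lambda)=L_1\oplus\dots\oplus L_m,\tag{3.2}$$
where $L_j$ is $Q_0$, $Q_1$ or $\mathbb H$ respectively, and is carried by $Y_j$. In the evident basis, the matrix of this form has entries in $\mathbb Z[\Gamma]$.

Since $\pi_1P\cong\pi_1X$, a diffeomorphism of $X$ fixing $P$ has a unique lift to the universal cover which fixes the preimage of $P$. This lift commutes with deck transformations. So $\pi_0\mathrm{Diff}_\partial(X)$ acts on (3.2) by $\Lambda$-linear isometries.

## 4. Twists

Let $Y$ be a cobordism from $P$ to $P$, and let $z\in\mathbb Z^\ell$. Choose a smooth function $\beta:Y\to[0,1]$ which vanishes near $\partial Y$, equals $1$ outside a collar of $\partial Y$, and depends only on the collar coordinate inside it. Define
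$$\delta_z(Y)\in\mathrm{Diff}_\partial(Y)$$
to be translation of the $T$-coordinate by $\beta z$ in the collar, and the identity elsewhere. This *twist* has the following properties.

(a) The assignment $z\mapsto\delta_z(Y)$ is a homomorphism.

(b) The isotopy class of $\delta_z(Y)$ is independent of $\beta$, and is preserved by diffeomorphisms of cobordisms relative to the boundary. Indeed, the twist can be supported in an arbitrarily small collar.

(c) The twist $\delta_z(Y\cup Y')$ is isotopic to $\delta_z(Y)\delta_z(Y')$, because the two rotations beside the common boundary cancel.

(d) In (3.2), $\delta_z(Y_j)$ acts on $L_j$ by the central element $z^{\pm1}\in\pi$, with a sign fixed by conventions, and acts trivially on the other summands. Indeed, its lift is that deck transformation over the part of $Y_j$ outside the collar, and is the identity outside $Y_j$.

**Lemma 4.1.** *The twists $\delta_z$ of the two copies of $H$ in $H\cup H$ are conjugate in $\pi_0\mathrm{Diff}_\partial(H\cup H)$.*

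*Proof.* We may form $H\cup H$ from $[0,2]\times P_0\times T$ by taking connected sums inside $D_1\times T$ and $D_2\times T$. Here $D_1\subset(0,1)\times P_0$ is a disc and $D_2\subset(1,2)\times P_0$ is its translate.

Let $\beta:[0,2]\times P_0\to\mathbb R$ be a smooth function which vanishes near the boundary and takes constant integer values $m_1,m_2$ near $D_1,D_2$. Translation by $\beta z$ defines a diffeomorphism of $H\cup H$. The functions with given $(m_1,m_2)$ form a convex set, so the isotopy class depends only on this pair. The two twists correspond to $(1,0)$ and $(0,1)$.

By the disc theorem, there is a diffeomorphism $h$ of $[0,2]\times P_0$, fixed near the boundary, which interchanges $D_1$ and $D_2$ by the translations. Then $h\times\mathrm{id}_T$ induces a diffeomorphism of $H\cup H$ conjugating one twist to the other. ∎

**Proposition 4.2.** *Let $Z=C_1\cup C_0\cup H^{s+1}$. The twists $\delta_z(C_1)$ and $\delta_z(C_0)$ have the same class in $H_1(B\mathrm{Diff}_\partial(Z);\mathbb Z)$.*

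*Proof.* Let $w$ be the class of the twist of the last copy of $H$. Suppose $Z$ is decomposed as $Y\cup H^j$ with this same last copy. By Lemma 4.1, the twist of each of these $j$ copies of $H$ has class $w$.

By (3.1), $Z$ has three such decompositions:
$$Z=C_1\cup C_0\cup H^{s}\cup H=C_1\cup H^{s+r}\cup H=H^{s+r}\cup H^{r}\cup H .$$
The first two give two descriptions of the sub-cobordism $C_0\cup H^s$. Properties (b) and (c) then give
$$[\delta_z(C_0)]+sw=(s+r)w.$$
The last two give two descriptions of a sub-cobordism $C_1\cup H^s$, so
$$[\delta_z(C_1)]+sw=(s+r)w.$$
Both classes therefore equal $rw$. ∎

## 5. Unstable characteristic classes

Let $z_1,\dots,z_\ell$ be the standard basis of $\mathbb Z^\ell$, and let $\hat T=\mathrm{Hom}(\mathbb Z^\ell,U(1))$. A representation $\rho$ of $\Gamma$ extends to a family of representations $\rho\otimes\chi$ of $\pi$, indexed by $\chi\in\hat T$. For $X$ as in (3.2), the operator $S=S_{\rho\otimes\chi}(H_n(X;\Lambda))$ does not depend on $\chi$.

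Each $f\in\pi_0\mathrm{Diff}_\partial(X)$ gives a norm-continuous family of invertible operators $A_f(\chi)$ satisfying $A_f^*SA_f=S$. After conjugating by $|S|^{1/2}$, we may assume that
$$S=1-2p,$$
where $p$ is the negative spectral projection. This normalisation respects the decomposition (3.2) and does not change the action of the twists.

### 5.1. Chern classes of the negative part

Take $\rho=\rho_1$, and suppose that $X$ is made from $V$ and copies of $C_0$ and $C_1$ only. By Theorem 2.2(iii), the projection $p$ has finite rank $d$. Each copy of $C_1$ contributes $r$ to this rank, and each copy of $C_0$ contributes $0$.

The operators $A_f(\chi)$ define a bundle of Hilbert spaces over $B\pi_0\mathrm{Diff}_\partial(X)\times\hat T$, with a fibrewise indefinite hermitian form. In each fibre, the $d$-dimensional negative definite subspaces are the graphs of the strict contractions $\operatorname{im}(p)\to\ker(p)$. They form a contractible space. Choosing one continuously in each fibre gives a complex vector bundle of rank $d$, well defined up to isomorphism. Let $\xi$ be its pullback to $B\mathrm{Diff}_\partial(X)\times\hat T$.

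Let $\theta_1,\dots,\theta_\ell$ be the basis of $H^1(\hat T;\mathbb Z)$ corresponding to $z_1,\dots,z_\ell$. Using the Künneth decomposition, define:

- $x_\nu\in H^1(B\mathrm{Diff}_\partial(X);\mathbb Q)$ to be the coefficient of $\theta_\nu$ in $c_1(\xi)$;
- if $\ell=2$, $\kappa\in H^2(B\mathrm{Diff}_\partial(X);\mathbb Q)$ to be the coefficient of $\theta_1\theta_2$ in $\mathrm{ch}_2(\xi)$.

These classes are easy to evaluate on twists. Suppose $\mathbb Z^m\to\mathrm{Diff}_\partial(X)$ is a homomorphism whose image consists of products of twists. By (d), the subspace $\operatorname{im}(p)$ is invariant, so it may be used to define $\xi$ over $B\mathbb Z^m\times\hat T$. There $\xi$ is a sum of $r$ copies of one line bundle for each copy of $C_1$. If $y_\nu\in H^1(B\mathbb Z^m;\mathbb Z)$ records the exponent of $\delta_{z_\nu}$ on that copy, the line bundle has first Chern class
$$\pm\sum_\nu y_\nu\theta_\nu.\tag{5.1}$$
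The sign is the same for all copies. Twists of copies of $C_0$ contribute nothing.

### 5.2. A stable class of order two

**Lemma 5.1.** *Let $p$ be a projection in a unital $C^*$-algebra $\mathcal A$, and put $S=1-2p$. On the group of invertible elements $A$ with $A^*SA=S$, the formula*
$$A\longmapsto[\,pAp+1-p\,]\in K_1(\mathcal A)$$
*defines a homomorphism.*

*Proof.* Write $A$ in blocks $A_{++},A_{+-},A_{-+},A_{--}$, with $A_{--}=pAp$. Since $A^{-1}=SA^*S$, we also have $ASA^*=S$. The two equations give
$$A_{--}^*A_{--}=p+A_{+-}^*A_{+-},\qquad A_{--}A_{--}^*=p+A_{-+}A_{-+}^* .$$
So $A_{--}$ is invertible in $p\mathcal Ap$, and both $A_{--}^{-1}A_{-+}$ and $A_{+-}A_{--}^{-1}$ have norm less than $1$. For two such elements $A$ and $A'$,
$$(AA')_{--}=A_{--}\Big(p+\big(A_{--}^{-1}A_{-+}\big)\big(A'_{+-}(A'_{--})^{-1}\big)\Big)A'_{--}.$$
The middle factor is joined to $p$ by a straight line of invertible elements of $p\mathcal Ap$. ∎

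Now take $\rho=\rho_0$, and restrict $\chi$ to the circle of characters which are trivial on $z_\nu$ for $\nu>1$. Applying Lemma 5.1 to a matrix algebra over $\mathcal O_3\otimes C(S^1)$ gives a homomorphism
$$\phi_X:\pi_0\mathrm{Diff}_\partial(X)\longrightarrow K_1(\mathcal O_3\otimes C(S^1)).$$
Extending a diffeomorphism by the identity adds an identity block to $A_f$. So these homomorphisms are compatible with $X\subset X\cup H$.

**Proposition 5.2.** *If $X$ is made from $V$ and copies of $C_0$ and $C_1$ only, then $\phi_X=0$. On the other hand, $\phi_{X\cup H}(\delta_{z_1}(H))\ne0$.*

*Proof.* For $X$ the projection $p$ is zero, by Theorem 2.2(ii). For $X\cup H$ it is the negative spectral projection of the scalar matrix $S_{\rho_0}(\mathbb H)$, and so has class $[1]\in K_0(\mathcal O_3)$.

By (d), the twist is sent to the class of the loop $\chi(z_1)^{\pm1}p+1-p$. This is the image of $\pm[1]$ under the Bott map $K_0(\mathcal O_3)\to K_1(\mathcal O_3\otimes C(S^1))$. That map is injective, and $[1]\ne0$. ∎

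## 6. Proofs of the main theorems

### 6.1. Proof of Theorem 1.1

Let $M$ be the boundary of a regular neighbourhood of $K$ in $\mathbb R^{2n+1}$. It is stably parallelisable, and its inclusion into the neighbourhood is $(2n-2)$-connected. As $n\geq 3$, we get $\pi_1M=\Gamma$ and $H_n(M;\mathbb Z[\Gamma])=0$.

Iterating Theorem 2.2(i) gives $Q_0^{\oplus k}\oplus\mathbb H^s\cong\mathbb H^{s+kr}$. Lemma 3.1 provides a manifold $M_k$ with $M_k\#W_s\cong M\#W_{s+kr}$, whose equivariant intersection form is $Q_0^{\oplus k}$.

Suppose $M_k$ were homotopy equivalent to some $M'\#(S^n\times S^n)$. Then this form would contain vectors $x,y$ with $\lambda(x,x)=0$ and $\lambda(x,y)=1$. This contradicts Lemma 2.1 and Theorem 2.2(ii). ∎

### 6.2. Proof of Theorem 1.2

Put $t=s+1$.

**(i)** For $0\le j\le k$ let
$$X_{k,j}=V\cup C_1^{\,j}\cup C_0^{\,k-j}.$$
Applying (3.1) $k$ times, starting from the outgoing end, gives $X_{k,j}\cup H^s\cong V\cup H^{kr+s}$. So $X_{k,j}$ lies in $\mathcal N_{kr}$, and after $t$ stabilisations it lies in the component of $V\#W_{kr+t}$.

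A diffeomorphism relative to $P$ preserves the identification of the fundamental group with $\pi$. Hence the index of the intersection form in $\rho_1\otimes 1$ is an invariant of the component. For $X_{k,j}$ this index is $jr$, so the $k+1$ components are distinct.

The form of $X_{k,j}$ is positive in $\rho_0\otimes1$. By Lemma 2.1 it contains no hyperbolic plane. So $X_{k,j}$ is not of the form $W\cup H$, and its component is not in the image of $\mathcal N_{kr-1}$.

**(ii)** Let $X_k=X_{k,k-1}$. Write $X_k=X'\cup C_1\cup C_0$, so that $X'$ contains $k-2$ copies of $C_1$. On the last two cobordisms, consider
$$\gamma=\delta_{z_1}(C_1)\,\delta_{z_1}(C_0)^{-1}.$$

For $1\le i\le2k-4$ we define a homomorphism $\mathbb Z^i\to\mathrm{Diff}_\partial(X_k)$. If $n=3$ we only take $i=1$. Write $i=2j+1$ or $i=2j+2$, and use the following commuting generators:

- $\gamma$, with dual class $y$;
- $\delta_{z_1}$ and $\delta_{z_2}$ on each of $j$ copies of $C_1$ in $X'$, with dual classes $y_{m1},y_{m2}$ for $1\le m\le j$;
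- if $i$ is even, $\delta_{z_2}$ on one further copy of $C_1$ in $X'$, with dual class $y'$.

The bound on $i$ ensures that there are enough copies. Let $\alpha\in H_i(B\mathrm{Diff}_\partial(X_k);\mathbb Q)$ be the image of the fundamental class of the torus $B\mathbb Z^i$.

By (5.1), the classes of Section 5.1 restrict to this torus as
$$x_1=\pm r\Big(y+\sum_m y_{m1}\Big),\qquad x_2=\pm r\Big(y'+\sum_m y_{m2}\Big),\qquad \kappa=\pm r\sum_m y_{m1}y_{m2},$$
where $y'$ is omitted for $i$ odd. Therefore
$$\langle x_1\kappa^j,\alpha\rangle=\pm r^{j+1}j!\quad(i=2j+1),\qquad \langle x_1x_2\kappa^j,\alpha\rangle=\pm r^{j+2}j!\quad(i=2j+2).$$
For $i=1$ only $x_1$ is used. In all cases $\alpha\ne0$.

With $Z=C_1\cup C_0\cup H^t$ we have $X_k\cup H^t=X'\cup Z$. The image of $\alpha$ after $t$ stabilisations comes, under the gluing map
$$B\mathrm{Diff}_\partial(X')\times B\mathrm{Diff}_\partial(Z)\longrightarrow B\mathrm{Diff}_\partial(X_k\cup H^t),$$
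from the cross product of a class of degree $i-1$ with $[\gamma]\in H_1(B\mathrm{Diff}_\partial(Z))$. By Proposition 4.2, $[\gamma]=0$. So $\alpha$ maps to zero.

**(iii)** The homomorphisms $\phi_{X_k\cup H^j}$ take values in an abelian group and are compatible as $j$ grows. They therefore define a homomorphism on
$$\operatorname*{colim}_jH_1(B\mathrm{Diff}_\partial(X_k\cup H^j);\mathbb Z).$$
By Proposition 5.2, this homomorphism is non-zero but vanishes on the image of $H_1(B\mathrm{Diff}_\partial(X_k);\mathbb Z)$. ∎

### 6.3. Proof of Corollary 1.3

Fix $i$ as in the statement, and let $k\geq 3$ satisfy $2k-4\ge i$. The component of $X_k$ has non-zero rational homology in degree $i$; for $i>0$ this follows from Theorem 1.2(ii). That component is not in the image of $\mathcal N_{kr-1}$. So $H_i(\mathcal N_{kr-1};\mathbb Q)\to H_i(\mathcal N_{kr};\mathbb Q)$ is not surjective.

The composite $H_i(\mathcal N_{kr};\mathbb Q)\to H_i(\mathcal N_{kr+t};\mathbb Q)$ is not injective, by part (i) of the theorem if $i=0$ and by part (ii) if $i>0$. So one of its $t$ factors is not injective. Letting $k$ grow gives infinitely many failures of each kind. ∎
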